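\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\LF}{\mathcal{L}}
\newcommand{\PF}{\mathcal{P}}

\title[Uniqueness of self-similar solutions]{A short proof of the uniqueness of self-similar solutions to flows by high powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Li and Wang proved that a closed strictly convex hypersurface in $\mathbb{R}^{n+1}$ with $F^{\alpha}=\langle X,\nu\rangle$ is a round sphere, whenever $\alpha>1$ and $F$ is an inverse concave curvature function of degree $1$. We give a short, self-contained proof. It bounds $1/F$ by a linear function of the tensor of principal radii and differentiates this bound along one geodesic, in a rotating frame. Second derivatives of $F$ never appear, and multiple principal curvatures need no separate treatment. The same computation covers $\alpha=1$ and the corresponding theorem in the hemisphere $\mathbb{S}^{n+1}_{+}$.
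\end{abstract}

\maketitle

\section{Introduction}

Self-shrinkers, that is, hypersurfaces $X:M^n\to\mathbb{R}^{n+1}$ whose mean curvature $H$ and outward unit normal $\nu$ are related by $H=\langle X,\nu\rangle$, model the Type I singularities of the mean curvature flow. By a theorem of Huisken \cite{H90}, a closed self-shrinker with $n\geq2$ and $H\geq 0$ is a sphere. This paper concerns the fully nonlinear version of that theorem. All hypersurfaces below are smooth and connected, and \emph{strictly convex} means that the principal curvatures $\kappa_1,\ldots,\kappa_n$ are positive.

\subsection{Self-similar solutions in Euclidean space}
A hypersurface shrinks homothetically to the origin under the flow $\partial_tX=-F^{\alpha}\nu$ exactly when a dilate of it solves
\begin{equation}\label{eq:ss}
F^{\alpha}=\langle X,\nu\rangle .
\end{equation}
Here $F=f(\kappa_1,\ldots,\kappa_n)$, with $f$ defined on $\Gamma_+=(0,\infty)^n$.

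\begin{condition}\label{cond}
The function $f$ is smooth, positive, symmetric and homogeneous of degree $1$, and $\partial f/\partial\kappa_i>0$ for every $i$.
\end{condition}

\begin{defn}
$F$ is called \emph{inverse concave} when $f_*(r_1,\ldots,r_n)=1/f(r_1^{-1},\ldots,r_n^{-1})$ is a concave function on $\Gamma_+$.
\end{defn}

For $\alpha=1$ and inverse concave $F$, McCoy \cite{McCoy} showed that closed strictly convex solutions of \eqref{eq:ss} are spheres. For the powers $K^{\beta}$ of the Gauss curvature, Brendle, Choi and Daskalopoulos \cite{BCD} reached the same conclusion for all $\beta>\frac1{n+2}$, extending work of Choi and Daskalopoulos \cite{CD}. Their method was carried over, for $\alpha>1$, to a class containing $F=\sigma_k^{1/k}$ by Gao, Li and Ma \cite{GLM}, and to curvature quotients by Chen \cite{Chen} and Chen and Gao \cite{CG}. The general inverse concave case is due to Gao, Li and Wang.

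\begin{thm}[\cite{GLW}; \cite{McCoy} for $\alpha=1$]\label{main}
Suppose that $n\geq2$, $\alpha\geq1$, and $F$ is inverse concave and satisfies Condition \ref{cond}. Then every closed strictly convex solution $M^n\subset\mathbb{R}^{n+1}$ of \eqref{eq:ss} is a round sphere centered at the origin.
\end{thm}

Integral proofs are now available for some particular speeds. Ivaki and Milman \cite{IM} found a short one for $K=\langle X,\nu\rangle$, and Luo, Wei, Zhang and Zhou \cite{LWZZ} treated $\sigma_k=\langle X,\nu\rangle$, $2\leq k\leq n-1$, by a monotone entropy. Both use the special structure of the $\sigma_k$. For general $F$ we know only the two proofs in \cite{GLW}, and our purpose is to give a simpler one.

\begin{rem}
The range of $\alpha$ is sharp: for $F=\sigma_k^{1/k}$, $k<n$, Silva Neto \cite{SN} constructed nonspherical solutions for all $\frac n{n+2}<\alpha<1$.
\end{rem}

\subsection{Self-similar solutions in the hemisphere}
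Let $\rho<\frac\pi2$ be the distance from the center $o$ of the open hemisphere $\mathbb{S}^{n+1}_+$. The counterpart of \eqref{eq:ss}, studied by Gao and Ma \cite{GM}, is
\begin{equation}\label{eq:ssS}
F^{\alpha}=\langle\sin\rho\,\partial_\rho,\nu\rangle .
\end{equation}
Our argument also gives the second theorem of Gao, Li and Wang.

\begin{thm}[\cite{GLW}]\label{hemi}
For $n$, $\alpha$ and $F$ as in Theorem \ref{main}, every closed strictly convex solution $M^n\subset\mathbb{S}^{n+1}_+$ of \eqref{eq:ssS} is a slice $\{\rho=\rho_0\}$.
\end{thm}

\subsection{Outline of the proof and organization of the paper}
We keep the quantity
\[
W=\frac{F^{\alpha}}{\kappa_{\min}}-\frac{\alpha-1}{2\alpha}|X|^2
\]
of \cite{CD,BCD}, and we work in the Gauss map parametrization, as in \cite{Chen,CG}. In \cite{CG,GLW}, the analysis at a maximum of $W$ expands the second derivative of the curvature function in divided differences, and sorts the resulting terms according to the multiplicity of $\kappa_{\min}$. The proof is then completed with a second test function or, in the alternative proof of \cite{GLW}, with a strong maximum principle for tensors.

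We need none of these steps. Inverse concavity is used once, to obtain a linear upper bound for $1/F$ that holds in \emph{every} orthonormal frame (Lemma \ref{lem:linear}). We differentiate this bound twice along one geodesic, turning the frame at a rate given by $\nabla\log\langle X,\nu\rangle$. The result is a scalar inequality
\[
\PF W\geq\delta\,|\nabla\langle X,\nu\rangle|^2,\qquad\delta>0,
\]
valid on all of $M^n$ in the viscosity sense, where $\PF$ is a linear elliptic operator. Hopf's exponential barrier then shows that $\langle X,\nu\rangle$ is constant.

The linear bound is the classical fact behind Davis' theorem on convex functions of eigenvalues \cite{Davis}. Gaining a good term by moving the test vector is an idea from Andrews' tensor maximum principle \cite{A07}. Treating an extreme eigenvalue as a viscosity subsolution, in order to use a scalar strong maximum principle, follows the approach of Bryan, Ivaki and Scheuer \cite{BIS} to constant rank theorems. What we add is the use of the linear bound in an explicit rotating frame, and the resulting inequality for $W$.

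Section \ref{sec2} contains two elementary lemmas. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{hemi} in Section \ref{sec4}.

\section{Notations and preliminaries}\label{sec2}

Let $M^n$ be as in Theorem \ref{main}. We give it the metric $g=\langle d\nu,d\nu\rangle$ pulled back by the Gauss map, which has constant curvature $1$. With respect to $g$, the eigenvalues of the symmetric tensor $b=\langle dX,d\nu\rangle$ are the principal radii $r_k=1/\kappa_k$, which we order so that $r_1\geq\cdots\geq r_n>0$. Put
\[
u=\langle X,\nu\rangle,\qquad \Phi=\tfrac12|X|^2,\qquad G=\frac1F=f_*(r_1,\ldots,r_n),\qquad p=\frac1\alpha\in(0,1].
\]
Then $u>0$, and \eqref{eq:ss} reads
\begin{equation}\label{eq:G}
G=u^{-p}.
\end{equation}

At each point we fix a $g$-orthonormal basis $e_1,\ldots,e_n$ with $b_{ij}=r_i\delta_{ij}$. It need not depend continuously on the point. Covariant derivatives with respect to $g$ are written in this basis as $u_k$, $u_{kl}$, $b_{ijk}=\nabla_kb_{ij}$, $b_{ijkl}=\nabla_l\nabla_kb_{ij}$, and so on. There is no summation convention.

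\begin{lem}\label{lem:basic}
The tensor $b_{ijk}$ is totally symmetric, $d\Phi=b(\nabla u,\cdot)$, and for every $k$,
\begin{gather}
b_{kk11}\leq b_{11kk}-(r_1-r_k),\label{eq:comm}\\
u_{kk}\leq u_{11},\qquad r_1u_{kk}+u(r_1-r_k)=r_ku_{11}.\label{eq:ukk}
\end{gather}
\end{lem}

\begin{proof}
In any orthonormal frame, $X_i=\sum_jb_{ij}\nu_j$ and $\nu_{ij}=-\delta_{ij}\nu$. Hence $b_{ijk}=\langle X_{ik},\nu_j\rangle$ is symmetric in $i,k$, and
\[
u_i=\langle X,\nu_i\rangle,\qquad \Phi_i=\sum_jb_{ij}u_j,\qquad u_{ij}=b_{ij}-u\delta_{ij}.
\]
The last formula gives \eqref{eq:ukk}. For $k\geq2$, the symmetry of $b_{ijk}$ and the Ricci identity give
\begin{equation}\label{eq:ricci}
b_{11kk}-b_{kk11}=b_{1k1k}-b_{1kk1}=\sec(e_1,e_k)\,(r_1-r_k).
\end{equation}
Since the sectional curvature is $1$, \eqref{eq:comm} holds with equality.
\end{proof}

The functions $c_k=\frac{\partial f_*}{\partial r_k}(r_1,\ldots,r_n)$ are continuous on $M^n$. By Condition \ref{cond} and Euler's relation,
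\begin{equation}\label{eq:euler}
c_k>0,\qquad \sum_kc_kr_k=G.
\end{equation}
We write $\LF\varphi=\sum_kc_k\varphi_{kk}$.

\begin{lem}\label{lem:linear}
For all $x_0,x\in M^n$ and every orthonormal basis $E_1,\ldots,E_n$ of $T_xM^n$,
\begin{equation}\label{eq:linear}
G(x)\leq\sum_kc_k(x_0)\,b(E_k,E_k),
\end{equation}
with equality if $x=x_0$ and $E_k=e_k$. Moreover, $G_j=\sum_kc_kb_{kkj}$.
\end{lem}

\begin{proof}
Put $d_k=b(E_k,E_k)=\sum_jg(E_k,e_j)^2\,r_j(x)$. The matrix $(g(E_k,e_j)^2)$ is doubly stochastic, so by Birkhoff's theorem it is a convex combination of permutation matrices. As $f_*$ is symmetric and concave, $G(x)\leq f_*(d)$. Also, $f_*$ lies below its tangent plane at $r(x_0)$, which by \eqref{eq:euler} says that $f_*(d)\leq\sum_kc_k(x_0)d_k$. This proves \eqref{eq:linear}, and the equality case is \eqref{eq:euler}. Now transport the $e_k$ parallelly along the geodesic leaving $x_0$ in the direction $e_j$. The two sides of \eqref{eq:linear} touch at $x_0$, so they have the same derivative there. This is the formula for $G_j$.
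\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

In the present notation $W=ur_1-(1-p)\Phi$, a continuous function on $M^n$. We say that $\varphi$ \emph{touches} a function $w$ \emph{from above} at $x_0$ if $\varphi$ is smooth, $\varphi\geq w$, and $\varphi(x_0)=w(x_0)$.

\subsection{Estimate of $\LF r_1$}

\begin{lem}\label{lem:rot}
Let $\psi$ touch $r_1$ from above at $x_0$. Then, for any real numbers $a_2,\ldots,a_n$, we have at $x_0$
\begin{equation}\label{eq:rot}
G_{11}\leq\sum_kc_k\big(\psi_{kk}-(r_1-r_k)\big)+\sum_{k\geq2}c_k\big(4a_k\psi_k+2a_k^2(r_1-r_k)\big).
\end{equation}
\end{lem}

\begin{proof}
In this proof $e_1,\ldots,e_n$ is the basis at $x_0$, extended by parallel transport along the geodesics from $x_0$. The function $\psi-b(e_1,e_1)$ is nonnegative and vanishes at $x_0$. Hence, at $x_0$,
\begin{equation}\label{eq:touch}
b_{1k1}=b_{11k}=\psi_k,\qquad b_{11kk}\leq\psi_{kk}.
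\end{equation}
Let $\gamma$ be the geodesic with $\gamma(0)=x_0$ and $\gamma'(0)=e_1$. Along $\gamma$ consider the orthonormal frame $E_k(t)=\exp(t\Omega)e_k$, where $\Omega$ is the skew-symmetric map with
\[
\Omega e_k=a_ke_1\quad(k\geq2),\qquad \Omega e_1=-\sum_{j\geq2}a_je_j .
\]
By \eqref{eq:linear} and $b(E_1,E_1)\leq\psi$, along $\gamma$ we have
\begin{equation}\label{eq:along}
G\leq c_1(x_0)\,\psi+\sum_{k\geq2}c_k(x_0)\,b(E_k,E_k),
\end{equation}
with equality at $t=0$. For $k\geq2$ we have $E_k'(0)=a_ke_1$ and $g(E_k''(0),e_k)=-a_k^2$, so
\begin{align*}
\frac{d^2}{dt^2}\Big|_{t=0}b(E_k,E_k)&=b_{kk11}+4a_kb_{1k1}+2a_k^2(r_1-r_k)\\
&\leq\psi_{kk}-(r_1-r_k)+4a_k\psi_k+2a_k^2(r_1-r_k),
\end{align*}
by \eqref{eq:comm} and \eqref{eq:touch}. Comparing the second derivatives of the two sides of \eqref{eq:along} at $t=0$ gives \eqref{eq:rot}.
\end{proof}

\subsection{Estimate of $\PF W$}
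Define
\[
\PF\varphi=u\LF\varphi-2c_1u_1\varphi_1+2\sum_{k\geq2}c_ku_k\varphi_k .
\]
This operator is linear and uniformly elliptic, and its coefficients are bounded.

\begin{prop}\label{prop}
If $\varphi$ touches $W$ from above at $x_0$, then at $x_0$
\begin{equation}\label{eq:key}
\PF\varphi\geq2p\sum_{k\geq2}c_kr_k\,(u_1^2+u_k^2).
\end{equation}
\end{prop}

\begin{proof}
Define $\psi$ by $u\psi=\varphi+(1-p)\Phi$, so that $\psi$ touches $r_1$ from above at $x_0$. We differentiate this relation once and twice at $x_0$. Using $\Phi_k=r_ku_k$ and the identity in \eqref{eq:ukk}, we get
\begin{align}
q_k:=u\psi_k+(r_1-r_k)u_k&=\varphi_k-pr_ku_k,\label{eq:first}\\
u\big(\psi_{kk}-(r_1-r_k)\big)&=\varphi_{kk}+(1-p)\Phi_{kk}-2u_k\psi_k-r_ku_{11}.\label{eq:second}
\end{align}
Apply Lemma \ref{lem:rot} with
\[
a_k=u_k/u .
\]
After multiplying \eqref{eq:rot} by $u^2$ and inserting \eqref{eq:second} and \eqref{eq:euler}, we find
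\begin{equation}\label{eq:mid}
u^2G_{11}+uGu_{11}-(1-p)u\LF\Phi\leq u\LF\varphi-2c_1u_1q_1+2\sum_{k\geq2}c_ku_kq_k .
\end{equation}

Next we use the equation $G=u^{-p}$. It gives
\[
u^2G_{11}+uGu_{11}=(1-p)uGu_{11}+p(1+p)Gu_1^2 .
\]
By Lemma \ref{lem:basic}, $\Phi_{kk}=\sum_jb_{kkj}u_j+r_ku_{kk}$ and $u_{kk}\leq u_{11}$. Hence, by Lemma \ref{lem:linear},
\[
u\LF\Phi\leq u\sum_jG_ju_j+uGu_{11}=-pG|\nabla u|^2+uGu_{11}\leq-pGu_1^2+uGu_{11}.
\]
Since $p\leq1$, the left side of \eqref{eq:mid} is therefore at least $2pGu_1^2$. Substituting \eqref{eq:first} on the right side, we arrive at
\[
2pGu_1^2\leq\PF\varphi+2pc_1r_1u_1^2-2p\sum_{k\geq2}c_kr_ku_k^2 .
\]
This is \eqref{eq:key}, because $G-c_1r_1=\sum_{k\geq2}c_kr_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Since $n\geq2$ and $M^n$ is compact, the right side of \eqref{eq:key} is at least $\delta|\nabla u|^2$ for a constant $\delta>0$.

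Suppose that $u$ is not constant, and let $U$ be the nonempty open set where $|\nabla u|>\frac12\max|\nabla u|$. Choose a smooth function $h$ on $M^n$ with no critical points outside $U$; for instance, move the finitely many critical points of a Morse function into $U$ by a diffeomorphism. For a large constant $N$, the function $\eta=e^{Nh}$ satisfies
\[
\PF\eta=\eta\Big(N^2u\sum_kc_kh_k^2+N\PF h\Big)>0\qquad\text{on }M^n\setminus U .
\]
On $U$, the function $\PF\eta$ is bounded and $|\nabla u|$ has a positive lower bound. So for small $\varepsilon>0$,
\begin{equation}\label{eq:pos}
\delta|\nabla u|^2+\varepsilon\PF\eta>0\qquad\text{on all of }M^n .
\end{equation}
Let $W+\varepsilon\eta$ attain its maximum $m$ at $x_0$. Then $\varphi=m-\varepsilon\eta$ touches $W$ from above at $x_0$, and Proposition \ref{prop} gives $-\varepsilon\PF\eta\geq\delta|\nabla u|^2$ there. This contradicts \eqref{eq:pos}.

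Thus $u$ is constant. Then $d\Phi=b(\nabla u,\cdot)=0$, so $|X|$ is constant and $M^n$ is a sphere centered at the origin.
\end{proof}

\begin{rem}
(i) Only first derivatives of $f$ were used. For smooth $M^n$, the theorem therefore holds when $f$ is merely $C^1$.

(ii) The equation $F^{\alpha}+C=\langle X,\nu\rangle$ with a constant $C\leq0$, also considered in \cite{GLW}, is covered by taking $u=\langle X,\nu\rangle-C$. The identity in \eqref{eq:ukk} then acquires the term $-C(r_1-r_k)\geq0$ on its right side. So \eqref{eq:second} holds with $\leq$, which is all that the proof needs.
\end{rem}

\section{Proof of Theorem \ref{hemi}}\label{sec4}

Regard $X$, $\nu$ and $o$ as unit vectors in $\mathbb{R}^{n+2}$, and define $g$, $b$, $r_k$, $G$, $p$ and $c_k$ as in Section \ref{sec2}. Put
\[
u=-\langle o,\nu\rangle,\qquad \Phi=1-\langle o,X\rangle=1-\cos\rho .
\]
Since $\sin\rho\,\partial_\rho=\cos\rho\,X-o$, equation \eqref{eq:ssS} is again \eqref{eq:G}. Lemma \ref{lem:linear} and its proof are unchanged, so it remains to check Lemma \ref{lem:basic}.

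The map $\nu:(M^n,g)\to\mathbb{S}^{n+1}$ is an isometric immersion with unit normal $X$, and
\[
X_i=\sum_jb_{ij}\nu_j,\qquad \nu_{ij}=-\delta_{ij}\nu-b_{ij}X .
\]
Its second fundamental form is thus $b$. By the Codazzi equation $b_{ijk}$ is totally symmetric. By the Gauss equation $\sec(e_1,e_k)=1+r_1r_k\geq1$, so \eqref{eq:ricci} gives \eqref{eq:comm}. Taking inner products of the two displayed formulas with $-o$, we obtain
\[
\Phi_i=\sum_jb_{ij}u_j,\qquad u_{ij}=\cos\rho\;b_{ij}-u\delta_{ij},
\]
and \eqref{eq:ukk} follows because $\cos\rho>0$.

Section \ref{sec3} now applies word for word and shows that $\Phi$ is constant. Hence $\rho$ is constant, and $M^n$ is a slice. \qed

\end{document}
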